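\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tu}{\mathrm{tu}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Composite knots of untwisting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knots of unknotting number one are prime. We show that this fails when a crossing change is replaced by a null-homologous twist. Using graphs of intersection, we determine all composite examples in which the resulting unknot bounds a disk meeting the twisting circle at most four times. We also show that every non-trivial $(1,1)$-knot is a factor of a composite knot of untwisting number one.
\end{abstract}
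\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and $c$ a trivial knot disjoint from $K$. A $(\pm1)$-surgery on $c$ gives back $S^3$ and changes $K$ by a full twist. The twist is \textit{null-homologous\/} if $\lk(K,c)=0$. The \textit{untwisting number\/} $\tu(K)$ is the least number of null-homologous twists needed to turn $K$ into the unknot. A crossing change is such a twist, so $\tu(K)$ is at most the unknotting number. It is at least $|\sigma(K)|/2$, where $\sigma$ is the signature. See \cite{I}.

Scharlemann \cite{S} proved that knots of unknotting number one are prime. We ask whether knots of untwisting number one are prime. With no condition on the linking number, composite knots that are untied by one twist were found by Motegi and Shibuya \cite{MS}, Teragaito \cite{T} and Goodman-Strauss \cite{GS}. Two or more full twists along one circle never untie a composite knot \cite{GS,HM}. To our knowledge, the case of a single twist with linking number zero has not been decided in print. The example of Brittenham and Hermiller \cite{BH} shows that $\tu$ is not additive, but it has $\tu(T_{2,7}\#-T_{2,7})\le5$ as its upper bound. Here $-K$ is the mirror image of $K$.

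The answer to the question is no. Call $c$ an \textit{untwisting circle\/} for $K$ if a null-homologous twist along $c$ unties $K$. After the surgery $K$ bounds a disk. Let $q(K,c)$ be the least number of points in which such a disk meets the core of the attached solid torus. We shall see that $q(K,c)\ge 2g(K)$, where $g(K)$ is the genus, and we call $c$ \textit{tight\/} if equality holds. Thus $q(K,c)\ge4$ when $K$ is composite.

For $\eta=\pm1$, let $K(f,\eta)$ be the boundary of the plumbing of two unknotted annuli with framings $f$ and $\eta$. Put $J_n=K(n,1)$, so that $-J_n=K(-n,-1)$. These are the twist knots. In particular $J_0$ is trivial, $J_1$ is a trefoil, $J_{-1}$ is the figure-eight knot and $J_2$ is $5_2$, up to mirror image.

\begin{theorem}\label{four}
A composite knot $K$ has an untwisting circle $c$ with $q(K,c)=4$ if and only if $K=J_m\#-J_n$, where $mn\ne0$ and $|m-n|=1$.
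\end{theorem}

\begin{theorem}\label{five}
If a composite knot of genus $g$ has a tight untwisting circle, then each of its prime factors has genus at least $(g+2)/6$. In particular, it has at most five prime factors.
\end{theorem}

A \textit{$(1,1)$-knot\/} is a knot that meets each solid torus of a genus one Heegaard splitting of $S^3$ in one trivial arc. All torus knots and two-bridge knots are $(1,1)$-knots.

\begin{theorem}\label{all}
For every non-trivial $(1,1)$-knot $J$ there is a non-trivial $(1,1)$-knot $J'$ with $\tu(J\#J')=1$.
\end{theorem}

The last section also gives tight examples of every odd genus greater than one. They show that the untwisting number of a sum gives no upper bound for those of its factors.

\begin{corollary}\label{torus}
For every $k\ge1$,
\[
\tu(T_{2,2k+1}\#-T_{2,2k+3})=1,\qquad \tu(T_{2,2k+1})=k,\qquad \tu(T_{2,2k+3})=k+1 .
\]
\end{corollary}

Our setup in Section 2 is the one that Jin, Lee, Oh and Teragaito \cite{JLOT} apply to pairs of exceptional Dehn fillings; see \cite{Go} for its background. A small surface is chosen in each filling, and the two surfaces give labelled graphs of intersection. Here the surfaces are a disk and a decomposing annulus, and we exclude certain cycles with prescribed labels. The one configuration that survives is realized by the tight examples.

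The proof of Theorem \ref{all} is independent of the graphs. Its construction is in the spirit of \cite{GS,T} and may overlap with theirs; the step that matters here is the adjustment of the linking number to zero. We do not bound the number of prime factors when the circle is not tight, and we know no example with three factors.

\section{Preliminaries}

Let $c$ be an untwisting circle for a non-trivial knot $K$ of genus $g$. Let $M$ be the exterior of $K\cup c$, and put $\partial_0M=\partial N(c)$. The link is not split, so $M$ is irreducible. Denote by $\beta$ the meridian of $c$ and by $\alpha$ the surgery slope. Then $M(\beta)$ is the exterior $E(K)$, and $M(\alpha)$ is a solid torus.

The longitude of $K$ is null-homologous in $M$, so it bounds a meridian disk $\widehat Q$ of $M(\alpha)$. Choose $\widehat Q$ to meet the attached solid torus in $q=q(K,c)$ meridian disks, and put $Q=\widehat Q\cap M$. By minimality, $Q$ is incompressible. An orientation of $Q$ gives a sign to each of its $q$ boundary circles on $\partial_0M$. The signs add up to zero, because $\alpha$ has infinite order in $H_1(M)$.

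Write a collar of $\partial_0M$ as $S^1_\alpha\times\Sigma$. Here $\Sigma=S^1_\beta\times[0,1]$, the torus $\partial_0M$ is at level $0$, and the two circle factors have slopes $\alpha$ and $\beta$. We may assume that $Q$ meets the collar in $S^1_\alpha\times\{1,\dots,q\}\times[0,1]$, where the \textit{labels\/} $1,\dots,q$ are points in cyclic order on $S^1_\beta$.

A \textit{pairing\/} is a system of $q/2$ disjoint arcs in $S^1_\beta\times(0,1]$ that joins the points $(i,1)$ in pairs of opposite sign. Pairings exist. Given one, replace the part of $Q$ in the collar by the product of $S^1_\alpha$ with these arcs. The new annuli are called \textit{tubes}. The result is a Seifert surface $S\subset M$ for $K$ of genus $q/2$. Hence we have

\begin{lemma}\label{genus}
$q\ge2g$. If $c$ is tight, then the surface $S$ given by any pairing has minimal genus, and so is $\pi_1$-injective in $E(K)$.
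\end{lemma}

From now until the end of Section 5, assume that $K=K_1\#K_2$ with both $K_i$ non-trivial, and that $c$ is tight. Let $\widehat A\subset E(K)$ be the corresponding decomposing annulus. Isotope it so that the number $t$ of its intersections with $c$ is least, and put $A=\widehat A\cap M$. Then $A$ is incompressible. The number $t$ is even. It is positive, since otherwise one of the factors would survive the twist.

Isotope $A$ so that it meets the collar in $t$ annuli $\{x\}\times\Sigma$, and so that each component of $\partial\widehat A$ meets $\partial\widehat Q$ once. We may assume that no circle of $Q\cap A$ bounds a disk in $Q$ or in $A$. The arcs of $Q\cap A$ are the edges of two graphs $G_Q\subset\widehat Q$ and $G_A\subset\widehat A$, whose vertices are the filling disks. Each vertex of $G_A$ has $q$ edge endpoints, labelled $1,\dots,q$. Two further endpoints lie on $\partial\widehat A$.

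\begin{lemma}\label{loop}
Neither $G_Q$ nor $G_A$ has a trivial loop.
\end{lemma}

\begin{proof}
An innermost trivial loop of $G_Q$ cuts off a disk that guides an isotopy of $\widehat A$ reducing $t$ by two. In the same way, a trivial loop of $G_A$ would reduce $q$.
\end{proof}

\section{Main argument}

Fix a pairing, with surface $S$. The $1$-manifold $S\cap A$ is obtained from $Q\cap A$ by joining the edges at every vertex of $G_A$ according to the pairing. So a circle of $S\cap A$ that contains an edge is a cycle of $G_A$ with prescribed labels at all its corners. There are no such cycles.

\begin{lemma}\label{arc}
For every pairing, $S\cap A$ is a single arc.
\end{lemma}

\begin{proof}
The $1$-manifold has two endpoints, so we must exclude circles. Let $C$ be one. Since $C\subset S$, we have $\lk(C,K)=0$. So $C$ is not a core of $\widehat A$, and it bounds a disk in $\widehat A$. By Lemma \ref{genus}, it bounds a disk $D$ in $S$.

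The boundary circles of the tubes are non-separating in $S$, so none of them lies in $D$. If $C$ misses them, then $D\subset Q$, contrary to our assumption on $Q\cap A$. Otherwise they meet $D$ in arcs. An outermost arc cuts off a subarc of $C$ that is boundary-parallel in $Q$ or in a tube. The first is excluded by Lemma \ref{loop}. The second is impossible because $A$ meets the tubes in spanning arcs.
\end{proof}

\begin{lemma}\label{signs}
After a cyclic renumbering, the labels $1,\dots,g$ are positive and the labels $g+1,\dots,2g$ are negative.
\end{lemma}

\begin{proof}
Renumber so that all partial sums of the signs are non-negative. Read $+$ and $-$ as opening and closing brackets, and let $S$ come from the pairing that matches the brackets. Put $\rho=S\cap A$.

If the lemma fails, then some negative label $j$ is followed by a positive label $j+1$. They belong to pairs $(i,j)$ and $(j+1,k)$. A short segment $\delta\subset\Sigma$ joins these two arcs, and surgery along $\delta$ gives another pairing, with the pairs $(i,k)$ and $(j,j+1)$. Let $S'$ be its surface.

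The segment $\delta$ meets both tubes from the same side of $S$. Hence its $t$ copies in $A$ have all their ends on one side of $\rho$. Now $\widehat A$ cut along $\rho$ is a rectangle, and $S'\cap A$ is obtained from $\rho$ by surgery along these copies. An outermost copy produces a circle of $S'\cap A$. This contradicts Lemma \ref{arc}.
\end{proof}

Let $F$ be a Seifert surface of genus $h\ge2$. A \textit{chain\/} on $F$ consists of disjoint simple closed curves $\gamma_1,\dots,\gamma_h\subset F$ and disjoint open annuli $R_1,\dots,R_{h-1}\subset S^3-F$ such that
\begin{itemize}
\item[(i)] $F-\bigcup\gamma_k$ is connected, and therefore planar;
\item[(ii)] $R_k$ runs from $\gamma_k$ on the positive side of $F$ to $\gamma_{k+1}$ on the negative side;
\item[(iii)] $\gamma_1$ is unknotted, and its surface framing is $\pm1$.
\end{itemize}

\begin{proposition}\label{chain}
The knot $K$ has a minimal genus Seifert surface $S$ with a chain, such that $\rho=S\cap\widehat A$ is an arc and $\widehat A$ meets each $R_k$ in $t$ spanning arcs.
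\end{proposition}

\begin{proof}
By Lemma \ref{signs}, there is a pairing by nested arcs, joining $k$ to $2g+1-k$. Take a segment in $\Sigma$ that starts at level $0$ and crosses each of these arcs once. Its product with $S^1_\alpha$ is an annulus. This annulus starts from a curve of slope $\alpha$ on $\partial_0M$ and crosses $S$ in the cores $\gamma_1,\dots,\gamma_g$ of the tubes, always in the same direction. Orient $S$ so that this is the positive direction, and let $R_k$ be the part between $\gamma_k$ and $\gamma_{k+1}$.

The complement of the $\gamma_k$ in $S$ is a copy of $Q$, which gives (i). The initial part of the annulus shows that $\gamma_1$ is isotopic to $c$ and has surface framing $\alpha$, which gives (iii). The rest follows from Lemma \ref{arc} and the position of $A$ in the collar.
\end{proof}

The converse holds for any knot.

\begin{proposition}\label{converse}
If a knot $L$ has a Seifert surface $F$ of genus $h$ with a chain, then it has an untwisting circle $c'$ with $q(L,c')\le2h$.
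\end{proposition}

\begin{proof}
Let $c'$ be $\gamma_1$ pushed to the negative side of $F$. It is unknotted, and $\lk(L,c')=0$. Do surgery on $c'$ with the surface framing, which is $\pm1$. Then $\gamma_1$ bounds a disk on the negative side of $F$ that meets the new core once. Together with the $R_k$, it forms a disk $D$ that meets $F$ in the concentric circles $\gamma_1,\dots,\gamma_h$.

Compress $F$ along the subdisks of $D$ that these circles bound, innermost first. By (i), the result is a disk bounded by $L$. Each compression adds two points of intersection with the core.
\end{proof}

\section{Parallel arcs}

Take $S$, $\rho$ and the chain from Proposition \ref{chain}. The annulus $\widehat A$ splits $E(K)$ into $E_1\cong E(K_1)$ and $E_2\cong E(K_2)$. The surface $S_i=S\cap E_i$ is a minimal genus Seifert surface of $K_i$, by the additivity of genus. So it is incompressible and boundary-incompressible in $E_i$.

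Each $R_k$ meets $E_1$ in $t/2$ rectangles, which we call \textit{strips}. A strip joins an arc $a$ of $\gamma_k\cap S_1$ to an arc $a'$ of $\gamma_{k+1}\cap S_1$, the \textit{successor\/} of $a$. Its other two sides cross $\widehat A-\rho$ from the positive side of $\rho$ to the negative side.

\begin{lemma}\label{ess}
\begin{itemize}
\item[(1)] An arc is essential in $S_1$ if and only if its successor is.
\item[(2)] Some arc of $\gamma_1\cap S_1$ is essential in $S_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that $a$ is essential and that $a'$ cuts off a disk from $S_1$. Push this disk to the negative side and attach the strip. The result is a boundary-compressing disk for $S_1$ along $a$, a contradiction. The other direction is symmetric.

(2) Otherwise all arcs of all the $\gamma_k\cap S_1$ are inessential, by (1). Then $S_1-\bigcup\gamma_k$ has a component of positive genus, contrary to (i).
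\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Choose $\widehat A$ so that $K_1$ is a given prime factor, of genus $g_1$. By Lemma \ref{ess}, there are essential arcs $a_k\subset\gamma_k\cap S_1$, $1\le k\le g$, each the successor of the one before. They are disjoint, so they fall into at most $6g_1-3$ parallel families.

Suppose that $g\ge6g_1-1$. Then at least two of the regions into which the $a_k$ cut $S_1$ are rectangles between parallel arcs. One of these misses the arc $\partial S_1-\rho$. Let it lie between $a_i$ and $a_j$, where $i<j$. Its union with the strips from $a_i$ to $a_j$ is an annulus or a M\"obius band $B$, properly embedded in $E_1$, with $\partial B\subset\widehat A$.

If $B$ were a M\"obius band, then $\partial B$ would wind $2(j-i)$ times around $\widehat A$, which is impossible for a simple closed curve. So $B$ is an annulus. Its boundary circles wind $j-i>0$ times around $\widehat A$, and hence are meridians. Since $K_1$ is prime, $B$ is boundary-parallel. Then its spanning arc $a_i$ is homotopic into $\partial E_1$ with endpoints fixed. This cannot happen for an essential arc of the incompressible, boundary-incompressible surface $S_1$.

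Thus $g\le6g_1-2$. If there are $r$ prime factors, then $g\ge r(g+2)/6$, so $r\le5$.
\end{proof}

\section{The case $q=4$}

In this section we prove the ``only if'' part of Theorem \ref{four}. If $q=4$, then $g=2$ by Lemma \ref{genus}. So $c$ is tight, and $S_1$ and $S_2$ are once-punctured tori.

Let $\theta(u,z)=\lk(u^+,z)$ be the Seifert form, and put $u\cdot z=\theta(u,z)-\theta(z,u)$. The splitting $H_1(S)=H_1(S_1)\oplus H_1(S_2)$ is orthogonal for $\theta$. Let $n_i$ be the determinant of $\theta$ on $H_1(S_i)$.

\begin{lemma}\label{form}
Suppose that $u,u'\in H_1(S_i)$ satisfy
\begin{equation}\label{rel}
\theta(u,z)=\theta(z,u')\quad\text{for all }z\in H_1(S_i),
\end{equation}
and put $\eta=u\cdot u'$. Then $\theta(u,u)=\eta n_i$ and $\theta(u'-u,u'-u)=\eta$. If $u$ is primitive, then $u'\ne\pm u$.
\end{lemma}

\begin{proof}
Taking $z=u$ and $z=u'$ shows that $\theta(u,u)$, $\theta(u,u')$ and $\theta(u',u')$ have a common value $f$. Also $\theta(u',u)=f-\eta$. This gives $\theta(u'-u,u'-u)=\eta$.

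The Gram determinant of the pair is $f\eta$, and it also equals $\eta^2n_i$. So $f=\eta n_i$ if $\eta\ne0$. If $\eta=0$ and $f\ne0$, then $u$ and $u'$ are proportional, hence equal. Then \eqref{rel} gives $u\cdot z=0$ for all $z$, so $u=0$, a contradiction.

Finally, if $u'=\pm u$, then $u\cdot z$ is even for all $z$, so $u$ is not primitive.
\end{proof}

Orient $\gamma_1$ and $\gamma_2$ so that they are homotopic in $R_1$. Write $[\gamma_k]=x_k+y_k$, where $x_k\in H_1(S_1)$ and $y_k\in H_1(S_2)$, and put $\iota=x_1\cdot x_2$.

\begin{lemma}\label{det}
$\iota=\pm1$, $y_1\cdot y_2=-\iota$ and $|n_1-n_2|=1$.
\end{lemma}

\begin{proof}
The curves are disjoint, so $y_1\cdot y_2=-\iota$. Because of $R_1$, both pairs $x_1,x_2$ and $y_1,y_2$ satisfy \eqref{rel}. By (iii) and Lemma \ref{form},
\[
\pm1=\theta(x_1,x_1)+\theta(y_1,y_1)=\iota(n_1-n_2).\qedhere
\]
\end{proof}

We use the following standard criterion \cite{CL,Ga}. Suppose that a Seifert surface $F$ has a product disk joining an arc $a$ on its positive side to an arc $a'$ on its negative side. Suppose that these arcs meet exactly in their endpoints, and that $a'$ leaves $a$ to the right at both ends or to the left at both ends. Then $F$ is obtained by plumbing a Hopf band with core $a\cup a'$ onto $F$ cut along $a$.

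\begin{lemma}\label{twist}
$K_1=K(\iota n_1,\iota)$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\medskip
\noindent
\textbf{Case 1:}\enspace \textit{$\gamma_1\cap S_1$ contains two non-parallel essential arcs.}

These arcs cut $S_1$ into a disk. So cutting $E_1$ along $S_1$ and the two strips leaves a ball with one suture, and $S_1$ is a fiber surface \cite{Ga}. A fibered knot of genus one is a trefoil or the figure-eight knot. If it is a trefoil, then $n_1=1$, and $\theta$ is definite on $H_1(S_1)$ with the sign of $\theta(x_1,x_1)=\iota$. So $K_1=K(\iota,\iota)$. Otherwise $n_1=-1$, and $K_1=K(-\iota,\iota)$ because the figure-eight knot is amphicheiral.

\medskip
\noindent
\textbf{Case 2:}\enspace \textit{All essential arcs of $\gamma_1\cap S_1$ are parallel.}

Let $a$ be one of them and $a'$ its successor, which is essential by Lemma \ref{ess}. Close them up along $\rho$ to curves $\hat a$ and $\hat a'$, with primitive classes $u$ and $u'$. The strip, together with a disk in $\widehat A-\rho$, shows that $u$ and $u'$ satisfy \eqref{rel}. So $u'\ne\pm u$ by Lemma \ref{form}, and the arcs are not parallel. Hence their endpoints alternate along $\rho$, and $\eta=u\cdot u'=\pm1$.

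The two sides of the strip in $\widehat A-\rho$ are disjoint, so they match the ends of $a$ with those of $a'$ in order. We can therefore slide the ends of $a'$ onto the matching ends of $a$, both in the same direction along $\rho$, without creating intersections. By the criterion above, $S_1$ is the plumbing of a Hopf band onto an annulus with core $\hat a$. By Lemma \ref{form}, their framings are $\eta$ and $\eta n_1$.

Thus $S_1$ lies in a solid torus with core $\hat a$. So does $S$, after $S_2$ is shrunk into a small ball. The class $x_1$ is a multiple of $u$, and it is primitive by Lemma \ref{det}. So $x_1=\pm u$, and $\gamma_1$ has winding number one in this solid torus. Since $\gamma_1$ is unknotted, so is $\hat a$. Hence $K_1=K(\eta n_1,\eta)$.

As $K_1$ is non-trivial, $n_1\ne0$. Finally $\eta n_1=\theta(u,u)=\theta(x_1,x_1)=\iota n_1$, so $\eta=\iota$.
\end{proof}

In the same way $K_2=K(-\iota n_2,-\iota)$. Thus $K$ is $J_{n_1}\#-J_{n_2}$ or $J_{n_2}\#-J_{n_1}$, according to the sign of $\iota$. Both $n_i$ are non-zero, and $|n_1-n_2|=1$. This proves the ``only if'' part of Theorem \ref{four}.

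\section{Examples}

The first example completes the proof of Theorem \ref{four}.

\begin{example}
Let $mn\ne0$ and $|m-n|=1$. Let $F_1$ and $F_2$ be the plumbed surfaces bounded by $K(m,1)$ and $K(-n,-1)$. Orient each so that the other annulus is plumbed on the positive side of the Hopf band.

Let $a\subset F_1$ be a cocore of the Hopf band outside the plumbing square, and let $a'$ be its image under the monodromy of that band. A product disk joins $a$ on the positive side of $F_1$ to $a'$ on the negative side. The two arcs meet only in their endpoints. Define $b,b'\subset F_2$ in the same way. The Hopf bands have opposite signs. So $a'$ leaves $a$ to the right at both ends while $b'$ leaves $b$ to the left at both ends, or the other way around.

Form the boundary sum $F$ of $F_1$ and $F_2$ along an arc $\rho$ that contains the ends of $a$ and of $b$, matching these ends. The two product disks form an annulus from $\gamma_1=a\cup b$ to $\gamma_2=a'\cup b'$. At each of their two common points, $\gamma_2$ stays on one side of $\gamma_1$. So a small isotopy makes the curves disjoint. Their projections to $H_1(F_1)$ form a basis, and hence $F-(\gamma_1\cup\gamma_2)$ is connected.

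When closed up along $\rho$, the arcs $a$ and $b$ are isotopic to the cores of the annuli with framings $m$ and $-n$. So $\gamma_1$ is a connected sum of two unknots, with framing $m-n=\pm1$. We have found a chain. By Proposition \ref{converse} and Lemma \ref{genus}, $J_m\#-J_n$ has an untwisting circle with $q=4$.
\end{example}

\begin{example}
For odd $n$, the fiber $F_n$ of $T_{2,n}$ consists of two disks joined by $n$ half-twisted bands. Let $e_0,\dots,e_{n-1}$ be the cocores of the bands. Their endpoints $p_0,\dots,p_{2n-1}$ lie in this order on $\partial F_n$, and $e_j$ joins $p_j$ to $p_{j+n}$. The monodromy is freely isotopic to a periodic map that sends each $p_j$ to $p_{j+1}$. This is the map $(x,y)\mapsto(-x,e^{2\pi i/n}y)$ of the Milnor fiber $x^2+y^n=1$. The monodromy fixing the boundary is obtained from it by turning a collar back through one step.

Fix $n=2k+1\ge3$. The fiber of $-T_{2,n+2}$ is $F_{n+2}$ with the opposite orientation and the same monodromy. Denote its arcs and points by $e'_j$ and $p'_j$. Glue it to $F_n$ along an arc $\rho$ that contains all the marked points of both surfaces in increasing order, with
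\[
p_j=p'_j,\qquad p_{n+j}=p'_{n+2+j}\qquad(0\le j\le n-1).
\]
The result is the fiber $F$ of $T_{2,n}\#-T_{2,n+2}$. It has genus $n$, and its monodromy $\varphi$ is the union of the two monodromies.

The curves $\gamma_{j+1}=e_j\cup e'_j$, $0\le j\le n-1$, are disjoint. For $j\le n-2$, the arc $\varphi(e_j)$ is $e_{j+1}$ extended along two intervals of $\rho$. The arc $\varphi(e'_j)$ is $e'_{j+1}$ extended along the same two intervals. The extensions cancel. So, after an isotopy, $\varphi(\gamma_j)=\gamma_{j+1}$ for $1\le j\le n-1$, and the fibration provides disjoint annuli as in (ii).

The arcs $e'_0,\dots,e'_{n-1}$ do not separate $F_{n+2}$. Each of the two disks of $F_n-\bigcup e_j$ is attached to their complement along $\rho$. This gives (i).

Let $\hat e$ be the union of $e_0$ and the interval $[p_0,p_n]$ of $\rho$. In the closed $2$-braid picture of $T_{2,n}$, it is a closed $1$-braid, and so is unknotted. It runs once through each of the bands $1,\dots,n-1$, in alternating directions. Hence its class is $h_1+h_3+\dots+h_{n-2}$, where $h_j$ is the core of the Hopf band formed by the bands $j$ and $j+1$. These $k$ classes are orthogonal for the Seifert form and have the same framing $\varepsilon=\pm1$. So $\hat e$ has framing $\varepsilon k$.

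The corresponding curve in $F_{n+2}$ is unknotted, with framing $-\varepsilon(k+1)$. The curve $\gamma_1$ is the connected sum of the two, which gives (iii).

By Proposition \ref{converse}, $T_{2,2k+1}\#-T_{2,2k+3}$ has a tight untwisting circle. The knot $T_{2,2k+1}$ has unknotting number $k$ and signature $\pm2k$, so its untwisting number is $k$. This proves Corollary \ref{torus}.
\end{example}

\begin{proof}[Proof of Theorem \ref{all}]
Write $(S^3,J)=(V,\tau)\cup_T(V_0,\tau_0)$, where $\tau$ and $\tau_0$ are trivial arcs in the solid tori $V$ and $V_0$. Let $m$ and $\mu$ be the meridian slopes of $V$ and $V_0$ on the torus $T$. Let $c^*\subset T$ bound a meridian disk of $V_0$ that misses a bridge disk for $\tau_0$.

Choose a bridge disk for $\tau$, meeting $T$ in an arc $s$. A band sum with a disjoint meridian disk of $V$ gives another bridge disk. This changes the algebraic intersection number $s\cdot c^*$ by $\pm1$, and either sign can be obtained. So we may assume that $s\cdot c^*=0$.

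For an integer $j$, let $V_j'$ be the solid torus with boundary $T$ and meridian $m+j\mu$. Let $\tau'_j$ be the arc $s$ pushed into $V'_j$. The union $(V'_j,\tau'_j)\cup(V_0,\tau_0)$ is a $(1,1)$-knot $L_j$ in $S^3$, and $L_0=J$. The $L_j$ are the knots obtained from $J$ by twisting along the circle of slope $\mu$ in $T-s$.

Suppose that $L_1$ and $L_{-1}$ are both trivial. Then two full twists take an unknot to an unknot. By \cite{KMS,Ma}, this happens only if the twisting circle bounds a disk meeting the unknot at most once. All the $L_j$ would then be trivial, contrary to the choice of $J$. So $L_j$ is non-trivial for some $j\in\{1,-1\}$. Fix this $j$.

The slopes $m$, $m+j\mu$ and $\mu$ have pairwise distance one. Hence $V\cup_TV'_j$ is the $3$-sphere, and $c^*$ is an unknot in it with surface framing $\pm1$. The knot $U=\tau\cup\tau'_j$ bounds the union of two bridge disks along $s$. So $U$ is trivial, and $\lk(U,c^*)=\pm s\cdot c^*=0$.

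Surgery on $c^*$ with the surface framing is therefore a null-homologous twist. It splits $S^3$ into two balls, obtained from $V$ and $V'_j$ by attaching a $2$-handle along $c^*$. Now $(V_0,\tau_0)$ is the union of such a $2$-handle and a ball with an unknotted arc. So $\tau$ and $\tau'_j$ are knotted in the two balls like $J$ and like $L_j$ or its mirror image. Thus the twist turns $U$ into $J\#J'$, where $J'$ is a non-trivial $(1,1)$-knot. The inverse twist shows that $\tu(J\#J')=1$.
\end{proof}

\end{document}
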